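\documentclass[letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,xspace}
\usepackage[hidelinks]{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\mig}{\mathrm{mig}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\spa}{\mathrm{Span}}
\newcommand{\nextfit}{\textsc{NextFit}\xspace}
\newcommand{\firstfit}{\textsc{FirstFit}\xspace}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\title{Migrations in Dynamic Bin Packing, without Minimax}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{Dynamic Bin Packing}, items come and go over time, and an online algorithm pays for each bin for as long as it is in use. Mellou, Molinaro and Zhou proved that migrating $o(n)$ of the $n$ items is asymptotically no better than migrating none. Precisely, if a finite family of instances forces competitive ratio $\beta$ on randomized algorithms without migrations, then algorithms with $o(n)$ migrations have ratio at least $\beta/3$. Their proof combines a random concatenation of instances with a minimax theorem for ratios.

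We give a short proof by induction that needs neither, and that improves $\beta/3$ to $\beta$. It builds the input one block at a time and lets the hardness assumption choose each block.

We also give short self-contained proofs of their tradeoff for $\alpha n$ migrations and of their $\Theta(\min(\sqrt C,\mu))$ bound for migrations with delay $C$.
\end{abstract}

\section{Introduction}

An instance of \emph{dynamic bin packing} is a finite nonempty sequence of items. Item $i$ has a size $s_i\in[0,1]$ and is present during $[a_i,a_i+d_i)$. When it arrives, the algorithm sees its size, but not its duration $d_i$, and must put it in a bin of capacity $1$. The algorithm does not know the number $n$ of items in advance. Simultaneous events are handled one by one, departures first. A bin is \emph{open} while it holds an item, and the cost is the integral over time of the number of open bins. The benchmark is $\OPT=\int\OPT_t\,dt$, where $\OPT_t$ is the least number of bins that can hold the items present at time $t$.

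A \emph{migration} moves a packed item to another bin. Without migrations, and with durations in $[1,\mu]$, the optimal competitive ratio is $\Theta(\mu)$~\cite{LTC,KL}. Mellou, Molinaro and Zhou~\cite{MMZ} determined how many migrations it takes to escape this bound. Their first result is a transfer theorem: a lower bound for randomized algorithms that never migrate, witnessed by finitely many instances, also holds up to a factor $3$ against $o(n)$ migrations. The hard instances are treated as a black box, so the result extends to the \emph{clairvoyant} model, where durations are announced on arrival.

One expects such a theorem to follow from repeating a hard instance many times. The obstacle is that the hard instance depends on the algorithm, which may behave differently in each repetition. In~\cite{MMZ} this is overcome by passing to distributions over instances, and then using a minimax theorem for ratios derived from one of Ben-David and Blais~\cite{BB}. This leads to our question:

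\begin{quote}
\emph{Can hardness be transferred to $o(n)$ migrations directly, and without loss?}
\end{quote}

\subsection{Our Results}

\noindent\textbf{The transfer theorem.} Our main contribution is an elementary proof of the transfer theorem~\cite[Theorems 1 and 6]{MMZ}, under the same hypotheses and without the factor $3$.

\begin{thm}[Theorem~\ref{thm:main}, informal]
A lower bound $\beta$ for randomized algorithms without migrations, witnessed by a finite family of instances, is also a lower bound for randomized algorithms with $o(n)$ expected migrations.
\end{thm}

The whole proof is in Section~\ref{sec:sub} and uses no outside result.

\medskip
\noindent\textbf{Linear migrations and delays.} We also reprove the other bin packing bounds of~\cite{MMZ}. Here the algorithmic ideas remain theirs, and the savings are in the implementation and analysis. Let $\rho$ be the largest number of items present at once. Logarithms are in base $2$.

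\begin{thm}[cf.\ {\cite[Theorems 2 and 3]{MMZ}}]\label{thm:linear}
For $\alpha\in(0,\frac12)$, some online algorithm migrates at most $\frac{2\alpha}{1-2\alpha}\,n$ times and keeps at most $\frac1\alpha\OPT_t+2\log\rho+3$ bins open at each time $t$. For $\alpha\in(0,1)$, no randomized online algorithm with at most $\alpha n$ expected migrations has competitive ratio below $\frac14\lfloor\frac1{4\alpha}\rfloor$.
\end{thm}

The bound on the number of migrations is half of that in~\cite{MMZ}. The versions that count migrated size are in Appendix~\ref{app:size}.

In the \emph{delay model} of~\cite{MMZ}, migrations are unlimited, but each one lengthens the item's duration by a known amount $C\ge1$. The benchmark suffers no delays.

\begin{thm}[cf.\ {\cite[Theorem 5]{MMZ}}]\label{thm:delay}
Consider the delay model with shortest duration $1$ and longest duration $\mu$, and let $\tau=\min(\sqrt C,\mu)$. Some online algorithm, which need not know $\mu$, is $9\tau$-competitive. No randomized online algorithm has competitive ratio below $\tau/16$.
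\end{thm}

\subsection{Technical Overview}

\noindent\textbf{Sublinear migrations (Section~\ref{sec:sub}).} We keep one construction from~\cite[Lemma 1]{MMZ}. An algorithm $\cA$ that migrates yields one that does not: feed $\cA$ a simulated prefix, follow it on the real input, and give up at its first migration.

In~\cite{MMZ} the prefix consists of independent samples from a distribution over instances. Averaging and Markov's inequality locate a position where both cost and migrations are small. The result is an algorithm tailored to one distribution, with a guarantee on a ratio of expectations. The minimax theorem is then needed to obtain one algorithm for all instances.

We make the choices in the opposite order. For a \emph{fixed} prefix, the construction already is a single randomized algorithm without migrations. The hypothesis supplies an instance that is hard for it. We append that instance to the prefix and repeat. Each block forces $\cA$ to pay or to migrate, and summing over the blocks proves the theorem. Since no distribution over instances appears, there are no quantifiers to exchange and no good position to find.

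\medskip
\noindent\textbf{Linear migrations (Section~\ref{sec:linear}).} As in~\cite{MMZ}, we group items by size, empty bins whose load falls below $\alpha$, and put tiny items in a junk bin. We seal a bin after a fixed number of insertions, so that the migration count $M$ satisfies $M\le2\alpha(n+M)$. A convergent series of size thresholds replaces the phases used there to guess $\rho$.

\medskip
\noindent\textbf{Delays (Section~\ref{sec:delay}).} We keep the two pools and the migration schedule of~\cite{MMZ}, but pack with \nextfit. Its analysis takes a few lines, and replaces the appeals to the competitive ratio of \firstfit and to an upper bound on the optimum of the delayed instance.

\subsection{Additional Related Work}

\noindent\textbf{Dynamic bin packing.} Li, Tang and Cai~\cite{LTC} introduced the objective studied here. Without migrations, \firstfit is $(\mu+4)$-competitive~\cite{TLRC}. Kamali and L\'opez-Ortiz~\cite{KL} showed that \nextfit is $(2\mu+1)$-competitive, and Lemma~\ref{lem:nf} below is their argument. In the clairvoyant model the optimal deterministic ratio is $\Theta(\sqrt{\log\mu})$~\cite{AV}. Feldkord et al.~\cite{F} treat budgets of more than $n$ migrations. Giving each bin of a size class a fixed number of slots goes back to the Harmonic algorithm~\cite{LL}.

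\medskip
\noindent\textbf{Repetition arguments.} The only earlier proof of the transfer theorem that we know is that of~\cite{MMZ}. Mikkelsen~\cite{M} proved an analogous transfer, from randomized algorithms to algorithms with $o(n)$ bits of advice, by repeating a hard distribution independently. Building an oblivious input step by step from the distribution of the algorithm's behavior is a classical device, used for example in the paging lower bound of Fiat et al.~\cite{Fiat}. Our observation is that applying it to whole blocks makes the minimax step unnecessary.

\section{Hardness Survives Sublinear Migrations}\label{sec:sub}

Let $\cI_\mu$ be the set of instances with all durations in $[1,\mu]$, and let $|I|$ be the number of items of $I$. Write $\cost(\cA,I)$ and $\mig(\cA,I)$ for the cost and the number of migrations of $\cA$ on $I$. Expectations in this section are over the algorithm's random bits only. A family $\cF\subseteq\cI_\mu$ is \emph{$\beta$-hard} if, for every randomized online algorithm $\cB$ without migrations, some $I\in\cF$ has $\E\,\cost(\cB,I)\ge\beta\,\OPT(I)$.

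\begin{thm}\label{thm:main}
Let $\mu>1$ and $\beta>0$, and suppose that some finite family $\cF\subseteq\cI_\mu$ is $\beta$-hard. Let $\cA$ be a randomized online algorithm with
\[
f(n):=\sup_{I\in\cI_\mu,\ |I|=n}\E\,\mig(\cA,I)=o(n).
\]
Then for every $\beta'<\beta$ there is an instance $P\in\cI_\mu$ with $\E\,\cost(\cA,P)\ge\beta'\,\OPT(P)$.
\end{thm}

The case $\beta'=\beta/3$ is \cite[Theorem 6]{MMZ}. Finite $\beta$-hard families exist for all $\beta<\mu$ (Appendix~\ref{app:lb}), so we also improve the bound $\mu/6$ of~\cite[Corollary 1]{MMZ}.

\begin{cor}\label{cor:mu}
On $\cI_\mu$, no randomized online algorithm with $o(n)$ expected migrations has competitive ratio below $\mu$.
\end{cor}

We turn to the proof of the theorem. A \emph{prefix} is an instance in $\cI_\mu$ or the empty sequence $\emptyset$. For a prefix $P$, let $P\oplus I$ be $P$ followed by $I$, where time $0$ of $I$ is shifted to one unit after the last departure in $P$ (and $\emptyset\oplus I=I$). The two parts do not overlap in time, so $\OPT(P\oplus I)=\OPT(P)+\OPT(I)$.

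Let $N=\max_{I\in\cF}|I|$. We charge $\cA$ a price of $N\mu$ per migration, and define
\[
W(P):=\E\big[\cost(\cA,P)+N\mu\cdot\mig(\cA,P)\big].
\]

\begin{lemma}\label{lem:step}
For every prefix $P$ there is $I\in\cF$ with $W(P\oplus I)\ge W(P)+\beta\,\OPT(I)$.
\end{lemma}

\begin{proof}
Define an algorithm $\cB$ as follows. It first simulates $\cA$ on $P$, after which all simulated bins are empty. It then passes its real input $I$ to $\cA$ as the second part of $P\oplus I$, and copies the placements of $\cA$. At the first migration of $\cA$ in this second part, $\cB$ stops following it, leaves all packed items where they are, and gives each remaining item a new bin. Thus $\cB$ is a randomized online algorithm without migrations, determined by $\cA$ and $P$. By hardness, we can fix $I\in\cF$ with $\E\,\cost(\cB,I)\ge\beta\,\OPT(I)$.

Since $\cA$ is online, for each outcome of its random bits its run on $P\oplus I$ begins with its run on $P$. Let $x$ be the cost and $m$ the number of migrations in the rest of the run. If $m=0$, then $\cost(\cB,I)=x$. If $m\ge1$, we use $\cost(\cB,I)\le\sum_{i\in I}d_i\le N\mu$, which holds because every open bin contains an item. In both cases $\cost(\cB,I)\le x+N\mu m$. Hence
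\[
W(P\oplus I)=W(P)+\E[x+N\mu m]\ge W(P)+\E\,\cost(\cB,I)\ge W(P)+\beta\,\OPT(I).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start from $\emptyset$ and apply Lemma~\ref{lem:step} $k$ times, each time appending the instance it provides. This gives a fixed instance $P_k\in\cI_\mu$ with $W(P_k)\ge\beta\,\OPT(P_k)$. Each of its $k$ blocks has between $1$ and $N$ items and has optimum at least $1$. So $n_k:=|P_k|\ge k$ and $\OPT(P_k)\ge k\ge n_k/N$. Therefore
\[
\frac{\E\,\cost(\cA,P_k)}{\OPT(P_k)}
\ \ge\ \beta-\frac{N\mu\cdot\E\,\mig(\cA,P_k)}{\OPT(P_k)}
\ \ge\ \beta-N^2\mu\,\frac{f(n_k)}{n_k},
\]
and the right-hand side tends to $\beta$ as $k\to\infty$.
\end{proof}

\noindent\textbf{Extensions.} The proof applies unchanged in the clairvoyant model. It uses finiteness of $\cF$ only to bound $N$. Since $\OPT(P_k)\to\infty$, allowing an additive constant in the competitive ratio does not help.

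Also, $\cB$ is deterministic whenever $\cA$ is, so the theorem remains true with ``deterministic'' replacing ``randomized'' in both hypothesis and conclusion. The minimax route does not give this, as it produces a randomized algorithm. For example, Azar and Vainstein~\cite{AV} show that, for $\mu$ a power of two, each deterministic clairvoyant algorithm without migrations has ratio $\Omega(\sqrt{\log\mu})$ on some instance in $\cI_\mu$ with $O(\mu\log\mu)$ items. The bound $\Omega(\sqrt{\log\mu})$ therefore holds for deterministic clairvoyant algorithms with $o(n)$ migrations.

\section{Linear Migrations by Counting Insertions}\label{sec:linear}

This section proves the upper bound of Theorem~\ref{thm:linear}. The lower bound is in Appendix~\ref{app:lb}.

\subsection{Algorithm}

\emph{Class} $c\ge0$ consists of the sizes in $(2^{-c-1},2^{-c}]$. Each class has one \emph{current} bin, possibly empty. To \emph{insert} an item is to put it in the current bin of its class. Once a bin of class $c$ has received $2^c$ insertions, counting items that have since left, it is \emph{sealed} and a fresh bin becomes current. There is also a single \emph{junk} bin.

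\begin{enumerate}
\item When item $i$ arrives, let $m$ be one more than the number of items in the junk bin. If $s_i\le\frac1{m(m+1)}$, put $i$ in the junk bin. Otherwise insert it.
\item After each arrival or departure, as long as some nonempty sealed bin has load below $\alpha$, discard that bin and insert its items again.
\end{enumerate}

\subsection{Analysis}

\noindent\textbf{Feasibility.} A bin of class $c$ receives at most $2^c$ items, each of size at most $2^{-c}$. At any moment, the $j$-th oldest item in the junk bin arrived with $m\ge j$. So the junk bin has load at most $\sum_{j\ge1}\frac1{j(j+1)}=1$.

\medskip
\noindent\textbf{Migrations.} A discarded bin of class $c$ has received $2^c$ insertions and holds fewer than $\alpha/2^{-c-1}=2\alpha\cdot2^c$ items. Let $M$ be the total number of migrations at the end of any iteration of Step 2. There have been at most $n+M$ insertions, so summing over discarded bins gives
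\[
M\le2\alpha(n+M),\qquad\text{that is,}\qquad M\le\frac{2\alpha}{1-2\alpha}\,n.
\]
Every iteration migrates an item, so this also shows that Step 2 terminates.

\medskip
\noindent\textbf{Open bins.} After Step 2, every open sealed bin has load at least $\alpha$, so there are at most $\frac1\alpha\OPT_t$ of them. Since $m\le\rho$, an inserted item has size above $\frac1{2\rho^2}$, and hence class $c<2\log\rho+1$. So at most $2\log\rho+2$ current bins are open. Adding the junk bin gives the claimed bound.\qed

\section{\nextfit with Migration Delays}\label{sec:delay}

This section proves the upper bound of Theorem~\ref{thm:delay}. The lower bound is in Appendix~\ref{app:lb}.

\subsection{Algorithm}

Let $r=\sqrt C$. We keep two pools of bins, each managed by \nextfit. That is, a pool inserts an item into its current bin if it fits; otherwise it seals that bin and puts the item in a new current bin.

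\begin{enumerate}
\item On arrival, item $i$ is inserted into the first pool.
\item At each \emph{checkpoint} $a_i+r+j(C+r)$, $j=0,1,\ldots$, at which $i$ is still present, it is removed from its bin and inserted into the second pool.
\end{enumerate}

Each checkpoint delays the item by at most $C$. It does not matter below whether a return to the same bin counts as a migration.

\subsection{Analysis}

\begin{lemma}[after~\cite{KL}]\label{lem:nf}
Suppose that a pool is nonempty for total time $T$, that the sizes of all its insertions sum to $S$, and that within time $L$ of each insertion the item departs or is removed. Then the pool costs at most $T+2LS$.
\end{lemma}

\begin{proof}
Current bins cost at most $T$ in total, and a bin empties within time $L$ of being sealed. When a bin is sealed, its load plus the size of the rejected item exceeds $1$. Each insertion occurs in at most two of these sums, so at most $2S$ bins are sealed.
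\end{proof}

Let $\vol=\sum_is_id_i$, and let $\spa$ be the length of $U=\bigcup_i[a_i,a_i+d_i)$, both with the original durations. Both are at most $\OPT$, since $\OPT_t$ is at least the total size present and is at least $1$ on $U$.

\medskip
\noindent\textbf{First pool.} Here $T\le\spa$, $S\le\vol$ (as $d_i\ge1$), and $L=\min(r,\mu)=\tau$. The cost is at most $(1+2\tau)\OPT\le3\tau\,\OPT$.

\medskip
\noindent\textbf{Second pool.} This pool is unused if $\mu\le r$, so assume $\tau=r$. If item $i$ is present at its $m$-th checkpoint, then $mr+(m-1)C<d_i+(m-1)C$. So it has at most $d_i/r$ checkpoints, and total delay at most $Cd_i/r=rd_i$. In particular $S\le\vol/r$.

An item arriving in a maximal interval $[u,u+\ell)$ of $U$ has $d_i\le\ell$, so it leaves by time $a_i+d_i+rd_i\le u+(1+r)\ell$. Hence $T\le(1+r)\spa$. With $L=C+r$, the cost is at most
\[
(1+r)\spa+2(C+r)\vol/r\ \le\ 3(1+r)\OPT\ \le\ 6\tau\,\OPT.
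\]
The two pools together cost at most $9\tau\,\OPT$.\qed

\begin{thebibliography}{99}

\bibitem{AV} Y.~Azar and D.~Vainstein. Tight bounds for clairvoyant dynamic bin packing. In \emph{SPAA}, pages 77--86, 2017.

\bibitem{BB} S.~Ben-David and E.~Blais. A new minimax theorem for randomized algorithms. In \emph{FOCS}, 2020. arXiv:2002.10802.

\bibitem{F} B.~Feldkord, M.~Feldotto, A.~Gupta, G.~Guruganesh, A.~Kumar, S.~Riechers, and D.~Wajc. Fully-dynamic bin packing with little repacking. In \emph{ICALP}, 2018.

\bibitem{Fiat} A.~Fiat, R.~M. Karp, M.~Luby, L.~A. McGeoch, D.~D. Sleator, and N.~E. Young. Competitive paging algorithms. \emph{Journal of Algorithms}, 12(4):685--699, 1991.

\bibitem{KL} S.~Kamali and A.~L\'opez-Ortiz. Efficient online strategies for renting servers in the cloud. In \emph{SOFSEM}, 2015. arXiv:1408.4156.

\bibitem{LL} C.~C. Lee and D.~T. Lee. A simple on-line bin-packing algorithm. \emph{Journal of the ACM}, 32(3):562--572, 1985.

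\bibitem{LTC} Y.~Li, X.~Tang, and W.~Cai. On dynamic bin packing for resource allocation in the cloud. In \emph{SPAA}, pages 2--11, 2014.

\bibitem{MMZ} K.~Mellou, M.~Molinaro, and R.~Zhou. The power of migrations in dynamic bin packing. arXiv:2408.13178, 2024. Also in \emph{ACM SIGMETRICS}; statement numbers refer to the arXiv version.

\bibitem{M} J.~W. Mikkelsen. Randomization can be as helpful as a glimpse of the future in online computation. In \emph{ICALP}, 2016. arXiv:1511.05886.

\bibitem{TLRC} X.~Tang, Y.~Li, R.~Ren, and W.~Cai. On First Fit bin packing for online cloud server allocation. In \emph{IPDPS}, 2016.

\end{thebibliography}

\appendix
\bigskip
\noindent{\LARGE\bf Appendix}

\section{Explicit Lower Bounds}\label{app:lb}

All three explicit lower bounds use the random instance of~\cite[Appendix A]{MMZ}, with its probability parameter left free. Fix integers $k,q\ge1$ and reals $p\in(0,1]$ and $D\ge1$. At time $0$, release $kq$ items of size $1/q$. Independently, each is \emph{long}, with duration $D$, with probability $p$, and otherwise has duration $1$. Put $\gamma=1-(1-p)^q$, and note that $\gamma>\frac12$ when $p=1/q$. Expectations now include the choice of the instance.

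\begin{lemma}\label{lem:lb}
We have $\E\,\OPT\le k+D(pk+1)$. With or without delays, every randomized online algorithm satisfies $\E\,\cost\ge D(\gamma k-\E\,\mig)$.
\end{lemma}

\begin{proof}
If there are $Y$ long items, then $k$ bins suffice until time $1$, and $\lceil Y/q\rceil$ bins suffice from then until time $D$. As $\E Y=pkq$, the first bound follows.

The algorithm's packing after all its actions at time $0$ is independent of the durations. A bin with $1\le j\le q$ items contains a long one with probability $1-(1-p)^j\ge\gamma j/q$, by concavity. So the number $X$ of bins with a long item has $\E X\ge\gamma k$. Choose one long item in each such bin. At least $X-\mig$ of them never move afterwards, and these keep distinct bins open until time $D$.
\end{proof}

If $\E\,\cost\ge b\,\E\,\OPT$, then by linearity the algorithm has ratio at least $b$ on some instance in the support, which is finite. It remains to choose the parameters.

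\medskip
\noindent\textbf{No migrations (Corollary~\ref{cor:mu}).} Take $D=\mu$, $k=q$ and $p=1/\sqrt q$. By Lemma~\ref{lem:lb} the support is $\beta$-hard for $\beta=\gamma\mu/(1+\mu p+\mu/k)$. This tends to $\mu$ as $q\to\infty$, because $\gamma\ge1-e^{-\sqrt q}$.

\medskip
\noindent\textbf{Linear migrations (Theorem~\ref{thm:linear}).} We may assume $q:=\lfloor\frac1{4\alpha}\rfloor\ge1$. Take $p=1/q$. Then $\E\,\mig\le\alpha kq\le k/4$, so the ratio is at least $(\gamma-\frac14)/(\frac1D+\frac1q+\frac1k)$. This exceeds $q/4$ for large $D$ and $k$.

\medskip
\noindent\textbf{Delays (Theorem~\ref{thm:delay}).} Take $D=\tau$, $q=\lfloor\tau\rfloor\ge\tau/2$ and $p=1/q$. The cost is at least the time integral of the total load, and each migration adds $C/q\ge\tau$ to this integral. So $\E\,\cost\ge\tau\,\E\,\mig$. Adding this to the bound of Lemma~\ref{lem:lb} gives $\E\,\cost\ge\tau k/4$, while $\E\,\OPT\le3k+\tau$. To make the extreme durations exactly $1$ and $\mu$, append two items with these durations and size $1/q$. The bounds on the cost still hold, and $\OPT$ grows by $1+\mu$. For $k\ge\tau+\mu+1$ the ratio is at least $\tau/16$.

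\section{Size-Cost Migrations}\label{app:size}

Suppose that migrations are measured by the total size $Z$ moved, against the total size $S$ of the items, as in~\cite[Theorem 4 and Appendix C]{MMZ}.

\medskip
\noindent\textbf{Lower bounds.} All items have size $1/q$ in the instances of Appendix~\ref{app:lb}, and in the concatenations $P_k$ built from them. On these instances $Z/S=\mig/n$. So Corollary~\ref{cor:mu} and the lower bound of Theorem~\ref{thm:linear} carry over.

\medskip
\noindent\textbf{Upper bound.} Let $\alpha\in(0,\frac12)$. Give each item of size at least $\alpha$ its own bin. Insert the others into a single current bin, which is sealed once the total size ever inserted into it exceeds $1-\alpha$; thus it never overflows. Discard sealed bins as in Step 2 of Section~\ref{sec:linear}. A discarded bin has received size more than $1-\alpha$ and holds less than $\alpha$. So after every iteration $Z\le\frac{\alpha}{1-\alpha}(S+Z)$, that is, $Z\le\frac{\alpha}{1-2\alpha}S$. The loop terminates because at most $(S+Z)/(1-\alpha)$ bins are sealed. Afterwards every open bin except the current one has load at least $\alpha$, so at most $\frac1\alpha\OPT_t+1$ bins are open.

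\end{document}
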